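# Balancing allocations for random measures with atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let ξ and η be jointly stationary ergodic random measures on $\mathbb R^d$ with equal intensities. The known general theorems on equivariant maps transporting ξ to η assume that ξ has no atoms. We remove this assumption. For aperiodic pairs, existence is governed by a number ρ computed from the masses of the atoms. A map exists if ρ < 1, and none exists if ρ > 1. At ρ = 1 a map exists if the masses take countably many values, but in general no Borel criterion can decide the question. We also give an exact formula for the least possible imbalance. On the line the maps can be chosen to be stopping times, with no assumption of mutual singularity.

## 1. Introduction

### Setting

Let $(\theta_x)_{x\in\mathbb R^d}$ be a Borel flow on a standard Borel space Ω. Let $\mathbb P\ne0$ be a σ-finite invariant ergodic measure, with integral $\mathbb E$. Write $\mathcal M$ for the space of locally finite measures on $\mathbb R^d$, and put $C=[0,1)^d$.

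An *invariant random measure* is a Borel map $\xi:\Omega\to\mathcal M$ with $\xi(\theta_x\omega,B)=\xi(\omega,B+x)$. Its intensity is $\lambda(\xi)=\mathbb E\,\xi(C)$. Throughout, ξ and η are invariant random measures with the same finite intensity.

An *allocation* is a map $\tau(\omega,x)=x+T(\theta_x\omega)$ with $T:\Omega\to\mathbb R^d$ Borel. It *balances* ξ and η if $\tau_*\xi=\eta$ a.e. When $\Omega=\mathcal M^2$ and $\mathbb P$ is the law of $(\xi,\eta)$, allocations use no extra randomness and are called *factor* allocations.

### Known results

Last, Tang and Thorisson [1], extending Last, Mörters and Thorisson [2], proved that on the line
$$\tau(s)=\inf\{t>s:\xi[s,t]\le\eta[s,t]\}$$
balances ξ and η if ξ is diffuse and $\xi\perp\eta$. For sources with atoms they obtained a randomized transport.

For probability measures $\mathbb P$ and diffuse sources, the existence problem has since been settled in all dimensions.

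* Last and Thorisson [3] removed mutual singularity, given an auxiliary point process.
* Huesmann and Müller [4] obtained factor allocations when ξ does not charge $(d-1)$-rectifiable sets.
* Khezeli and Mellick [5] obtained factor allocations for every diffuse ξ when $(\xi,\eta)$ has no invariant direction. Their closing remark reduces all remaining cases to that of a source with atoms, and leaves that case open.

The existence criteria I know of for atomic sources concern atoms of one fixed mass. They are the matching theorem for simple point processes [6] and the divisibility criteria of Holroyd and Peres [7] and of Mörters and Redl [8].

### New results

A *size measure* is a measure on $(0,\infty)$ with finite first moment. It is *discrete* if it is carried by a countable set. The size measures of ξ and η are
$$\mu(B)=\mathbb E\,\#\{x\in C:\xi\{x\}\in B\},\qquad \nu(B)=\mathbb E\,\#\{x\in C:\eta\{x\}\in B\}.$$
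Let Φ be the set of 1-Lipschitz functions $\phi:[0,\infty)\to[0,\infty)$ that are superadditive, meaning $\phi(x+y)\ge\phi(x)+\phi(y)$. Such functions are nondecreasing and satisfy $\phi(x)\le x$. Write $\mu\preceq\nu$ if $\int\phi\,d\mu\le\int\phi\,d\nu$ for all $\phi\in\Phi$, and put
$$\rho=\inf\{c\ge0:\mu\preceq c\nu\},\qquad \Delta=\sup_{\phi\in\Phi}\Big(\int\phi\,d\mu-\int\phi\,d\nu\Big).$$
The conditions $\rho\le1$, $\mu\preceq\nu$ and $\Delta=0$ are equivalent. A diffuse source has $\rho=0$.

Call $\mathbb P$ *aperiodic* if every orbit is null. We use the following hypothesis.

**(A)** $\mathbb P$ is aperiodic, and Ω carries an invariant simple point process that is not a.e. zero.

If ξ has atoms, its large atoms form such a point process. For factor allocations, (A) then says only that $(\xi,\eta)$ is not a random translate of one fixed pair. Section 7 treats the cases where (A) fails.

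**Theorem 1.**

(a) If $\rho>1$, there is no balancing allocation.

Under (A), the following also hold.

(b) If $\rho<1$, there is a balancing allocation.

(c) Suppose that μ and ν are discrete, or that μ is finite and discrete and ν is arbitrary. Then a balancing allocation exists if and only if $\rho\le1$.

(d) For arbitrary μ and ν, the least imbalance in total variation is
$$\inf_\tau\ \lambda\big(|\tau_*\xi-\eta|\big)=2\Delta .$$

For example, let ξ and η be point processes with multiplicities at most 4, and put $e_k=\nu\{k\}-\mu\{k\}$. Subtracting a linear function from φ reduces the test to the cone $0=\phi(1)\le\phi(2)\le\phi(3)\le\phi(4)$, $2\phi(2)\le\phi(4)$. This cone has four extreme rays. So under (A), an allocation exists exactly when
$$e_4\ge0,\quad e_3+e_4\ge0,\quad e_2+e_3+2e_4\ge0,\quad e_2+2e_3+2e_4\ge0 .$$

Parts (b) and (c) follow from one condition. Put $\bar\mu(t)=\mu(t,\infty)$, and write $\mu\le_{st}\mu'$ if $\bar\mu\le\bar\mu'$. The condition is:

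**(S)** There are discrete size measures μ′, ν′ with $\mu\le_{st}\mu'\preceq\nu'\le_{st}\nu$.

The *Poisson pair* with size measures μ, ν is defined as follows. The locations and masses of the atoms of ξ and η are independent Poisson processes with intensities $dx\,\mu(da)$ and $dx\,\nu(db)$. Multiples of Lebesgue measure are added to equalize the intensities.

**Theorem 2.** Conditions (A) and (S) imply that a balancing allocation exists. Conversely, if μ is finite and nonzero and the Poisson pair has a balancing allocation, then (S) holds.

Thus, for finite μ, (S) is the weakest condition on the size measures that guarantees an allocation. I do not know the weakest such condition for infinite μ.

The allocation of [1] is a stopping time, and this feature can be kept. Let $d=1$ and $\Omega=\mathcal M^k$, with ξ and η the first two coordinates. Any further coordinates are additional observed data. Allow $\tau=\infty$ on a ξ-null set. Call τ *non-anticipating* if $\tau(s)>s$ and, off an invariant null set,
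$$\omega=\omega'\text{ on }(-\infty,t]\ \text{ and }\ \tau(\omega,s)\le t\quad\Longrightarrow\quad\tau(\omega',s)=\tau(\omega,s).$$

**Theorem 3.** In this setting, if $\mathbb P$ is aperiodic and (S) holds, there is a non-anticipating balancing allocation. This covers the existence statements of Theorem 1(b) and (c). If ξ is diffuse, the conclusion holds for every η, provided $\mathbb P$ is aperiodic or finite.

Finally, the boundary case $\rho=1$ has no Borel criterion in general.

**Theorem 4.** For every $d\ge1$ there are finite, compactly supported size measures μ, ν and a Borel family $(P_F)$ of probability measures on $\mathcal M^2$, indexed by a Polish space, with the following properties.

1. Each $P_F$ is stationary, ergodic and aperiodic. Under it, ξ and η are purely atomic, have equal intensities, and have size measures μ and ν.
2. The set of $F$ for which $P_F$ has a balancing factor allocation is complete analytic. In particular, it is not Borel.

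Consequently, no countable Boolean combination of inequalities between expectations of Borel functionals of $(\xi,\eta)$ characterizes existence.

### Sources of ideas

Duality of the kind used here comes from stochastic bin packing: Lueker [9], Rhee [10], and Rhee and Talagrand. Lemma 9(i) adapts the grouping technique of Fernandez de la Vega–Lueker and Karmarkar–Karp [11]. Lemma 5 is a Hopf–Dye exhaustion argument. For probability measures, Lemma 6 is the main theorem of [3]; we give a short proof that also covers σ-finite measures. Lemma 11 is a variant of the transport kernel of [1]. Section 6 uses gadgets from NP-hardness proofs for partition problems [12] and graph balancing [13].

## 2. Three tools

We discard invariant null sets without comment. The atoms of a random measure can be enumerated in a Borel way, so all the constructions below are Borel. We write $\xi=\xi^c+\xi^d$ for the decomposition into diffuse and atomic parts.

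We use the *mass transport principle*. If a random measure Γ on $\mathbb R^d\times\mathbb R^d$ is invariant under diagonal shifts, then its marginals have equal intensities, because
$$\mathbb E\,\Gamma(C\times\mathbb R^d)=\sum_{z\in\mathbb Z^d}\mathbb E\,\Gamma(C\times(C+z))=\sum_{z\in\mathbb Z^d}\mathbb E\,\Gamma((C-z)\times C)=\mathbb E\,\Gamma(\mathbb R^d\times C).$$
In particular, allocations preserve intensity.

In Lemmas 5, 6 and 11, α and β are invariant random measures with the same finite intensity.

**Lemma 5.** Suppose α and β have locally finite supports. Then there are numbers $t(x,y)\ge0$, depending equivariantly on ω, with
$$\sum_yt(x,y)=\alpha\{x\},\qquad\sum_xt(x,y)=\beta\{y\}.$$
If α is a simple point process and β is integer-valued, some allocation balances them.

*Proof.* Say that a pair of atoms $(x,y)$ has type $(k,l)$ if $y$ is the $k$-th nearest β-atom to $x$ and $x$ is the $l$-th nearest α-atom to $y$. Break ties lexicographically. The pairs of one type form a partial matching.

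Go through the types in a fixed enumeration. For each pair of the current type, let $t(x,y)$ be the smaller of the α-mass remaining at $x$ and the β-mass remaining at $y$, and subtract it from both.

Let α′ and β′ be the limits of the remaining masses. Every pair has been treated, so $\min(\alpha'\{x\},\beta'\{y\})=0$ for all $x,y$. Hence for each ω one of α′, β′ is zero, and by ergodicity one of them is zero a.e. They have equal intensities by mass transport, so both vanish.

In the last case $t$ takes values in $\{0,1\}$, so it defines an allocation. ∎

**Lemma 6.** If α is diffuse and there is a nonzero invariant simple point process χ, some allocation balances α and β.

*Proof.* Let $V_z$, $z\in\chi$, be the Voronoi cells, with ties broken lexicographically. Put $a_z=\alpha(V_z)$ and $b_z=\beta(V_z)$. The measures $\sum a_z\delta_z$ and $\sum b_z\delta_z$ have the same finite intensity. Take $t$ from Lemma 5 and put
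$$\beta_z=\sum_{w:\,b_w>0}\frac{t(z,w)}{b_w}\,\beta|_{V_w}.$$
Then $\beta_z$ has mass $a_z$, and $\sum_z\beta_z=\beta$.

Fix a Borel isomorphism $h:\mathbb R^d\to(0,1)$. In the coordinate $h(\cdot-z)$, compose the distribution function of $\alpha|_{V_z}$ with the quantile function of $\beta_z$. Since α is diffuse, this maps $\alpha|_{V_z}$ to $\beta_z$. Doing so on every cell gives an equivariant map taking α to β. ∎

For a size measure μ and $u>0$, put
$$q_\mu(u)=\inf\{t>0:\bar\mu(t)\le u\}.$$
Then $q_\mu(u)>t$ if and only if $u<\bar\mu(t)$. Hence $q_\mu$ maps Lebesgue measure on $(0,\bar\mu(0))$ to μ, and vanishes beyond that interval. Also, $\mu\le_{st}\mu'$ if and only if $q_\mu\le q_{\mu'}$.

The Palm measure of the atoms of ξ is
$$\mathbb Q_\xi(A)=\mathbb E\sum_{x\in C:\ \xi\{x\}>0}\mathbf 1_A(\theta_x\omega).$$
Under $\mathbb Q_\xi$, the variable $\xi\{0\}$ has distribution μ. If $\mathbb Q_\xi(A)=0$, then a.e. no atom $x$ has $\theta_x\omega\in A$.

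If $\mathbb P$ is aperiodic, $\mathbb Q_\xi$ has no point masses, since for $A=\{\omega_0\}$ the sum vanishes off the orbit of $\omega_0$. This lets us use a standard fact:

**(R)** A finite measure without point masses on a standard Borel space can be sent by a Borel map to any measure of the same total mass on a standard Borel space.

**Lemma 7.** If $\mathbb Q_\xi$ has no point masses, there is a Borel function $U_\xi$ whose $\mathbb Q_\xi$-distribution is Lebesgue measure on $(0,\bar\mu(0))$, and such that $\xi\{0\}=q_\mu(U_\xi)$ holds $\mathbb Q_\xi$-a.e.

*Proof.* For each atom $a$ of μ, use (R) to define $V$ on $\{\xi\{0\}=a\}$ with Lebesgue distribution on $(0,\mu\{a\})$. Put $V=0$ elsewhere, and set $U_\xi=\bar\mu(\xi\{0\})+V$.

A nonempty level set $\{q_\mu=a\}$ is an interval with endpoints $\bar\mu(a)$ and $\bar\mu(a)+\mu\{a\}$. Therefore $(\xi\{0\},U_\xi)$ has the distribution of $(q_\mu(u),u)$ under Lebesgue measure on $(0,\bar\mu(0))$. ∎

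## 3. Packing size measures

Write $\langle\mu\rangle=\int x\,\mu(dx)=\int_0^\infty\bar\mu(t)\,dt$.

A *plan* for ν is a probability kernel $Q(y,d\mathbf x)$ from $(0,\infty)$ to $[0,\infty)^{\mathbb N}$ such that $Q(y,\cdot)$ is carried by the lists with $\sum_i x_i\le y$. Its *content* is the size measure
$$B\mapsto\iint\#\{i:x_i\in B\}\,Q(y,d\mathbf x)\,\nu(dy),\qquad B\subset(0,\infty).$$

**Lemma 8.** For any size measures μ and ν, some plan for ν has a content $\mu_0$ with
$$\mu_0\le_{st}\mu,\qquad\langle\mu\rangle-\langle\mu_0\rangle\le\Delta .$$
Moreover, $\mu\preceq\nu$ if and only if μ is the content of a plan for ν. In that case $\int\phi\,d\mu\le\int\phi\,d\nu$ for every superadditive $\phi\ge0$, Lipschitz or not.

*Proof.* Let
$$\Sigma=\Big\{p:\ p_1\ge p_2\ge\dots\ge0,\ \sum p_i\le1\Big\},$$
which is compact in the product topology. Let Π be the set of measures on $(0,\infty)\times\Sigma$ whose first marginal is the finite measure $y\,\nu(dy)$. This set is convex, tight and closed, hence weakly compact.

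Disintegrating $\pi\in\Pi$ and setting $x_i=yp_i$ gives a plan. Its content $\mu_\pi$ satisfies, for $f\ge0$ with $f(0)=0$,
$$\int f\,d\mu_\pi=\int G_f\,d\pi,\qquad G_f(y,p)=\frac1y\sum_if(yp_i).$$
Let $L$ be the convex set of nondecreasing 1-Lipschitz functions on $[0,\infty)$ that vanish near 0. For $f\in L$ we have $0\le G_f\le1$. The function $G_f$ is continuous, because $p_i\le1/i$ makes the sum locally finite.

For $f\in L$, define
$$f^*(y)=\sup\Big\{\sum f(x_i):x_i\ge0,\ \sum x_i\le y\Big\}=y\max_pG_f(y,p).$$
Clearly $f^*\ge f$. Merging two lists shows that $f^*$ is superadditive. Multiplying a list of sum at most $y+h$ by $y/(y+h)$ lowers $\sum f(x_i)$ by at most $h$, so $f^*$ is 1-Lipschitz. Thus $f^*\in\Phi$.

For each $y$, choose the first ε-optimal $p$ in a fixed dense sequence of Σ. This shows that $\sup_\pi\int f\,d\mu_\pi=\int f^*d\nu$. Hence
$$\min_{\pi\in\Pi}\Big(\int f\,d\mu-\int f\,d\mu_\pi\Big)\le\int f^*d\mu-\int f^*d\nu\le\Delta\qquad(f\in L).$$
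The bracket is affine in each variable and continuous in π, and Π is compact and convex. By the minimax theorem [14], $\min_\pi\sup_f=\sup_f\min_\pi$. So a single π makes the bracket at most Δ for all $f\in L$.

Take $f$ with derivative $\mathbf 1\{t>\varepsilon,\ \bar\mu(t)>\bar\mu_\pi(t)\}$ and let $\varepsilon\downarrow0$. This gives
$$\int_0^\infty(\bar\mu-\bar\mu_\pi)^+dt\le\Delta .$$
Let $\mu_0$ have tail function $\min(\bar\mu,\bar\mu_\pi)$. It satisfies both required inequalities.

To realize $\mu_0$ as a content, let $\kappa(x,\cdot)$, for $x>0$, be the conditional law of $q_{\mu_0}(u)$ given $q_{\mu_\pi}(u)=x$ under Lebesgue measure. We may take it to be carried by $[0,x]$. Replace each nonzero entry $x_i$ of the plan by a sample from $\kappa(x_i,\cdot)$. The new plan has content $\mu_0$.

If $\Delta=0$, then $\bar\mu_0\le\bar\mu$ and their integrals agree, so $\mu_0=\mu$. Conversely, $\sum x_i\le y$ implies $\sum\phi(x_i)\le\phi(y)$ for every superadditive $\phi\ge0$. Integrating this over a plan proves the remaining claims. ∎

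**Lemma 9.** Condition (S) holds in each of the following cases.

(i) $\rho<1$.

(ii) μ is finite and is the content of a plan for ν in which a.e. list either has $\sum x_i<y$, or has all its nonzero entries among the atoms of μ.

(iii) $\rho\le1$, and μ, ν are as in Theorem 1(c).

*Proof.* (i) Choose $\gamma>1$ with $\gamma^2\rho\le1$. Define discrete measures μ′ and ν′ by
$$q_{\mu'}(u)=q_\mu(\gamma^k),\qquad q_{\nu'}(u)=q_\nu(\gamma^{k+1})\qquad\text{for }\gamma^k\le u<\gamma^{k+1},\ k\in\mathbb Z .$$
Then
$$q_\mu(u)\le q_{\mu'}(u)\le q_\mu(u/\gamma),\qquad q_\nu(\gamma u)\le q_{\nu'}(u)\le q_\nu(u).$$
So μ′ and ν′ are size measures with $\mu\le_{st}\mu'$ and $\nu'\le_{st}\nu$. For $\phi\in\Phi$,
$$\int\phi\,d\mu'\le\gamma\int\phi\,d\mu\le\gamma\rho\int\phi\,d\nu\le\gamma^2\rho\int\phi\,d\nu'\le\int\phi\,d\nu'.$$

(ii) Since μ is finite, a.e. list has finitely many nonzero entries. Let $D$ be the countable set consisting of the positive rationals and the atoms of μ. By assumption, the nonzero entries can be raised to numbers $r_i\in D$ with $r_i\ge x_i$ and $\sum r_i\le y$. Choose the first such finite list in a fixed enumeration.

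Let μ′ be the content of the new plan. Let ν′ be the distribution of $\sum r_i$ under $\nu(dy)Q(y,d\mathbf x)$, restricted to $(0,\infty)$. Both measures are discrete, and $\mu\le_{st}\mu'\preceq\nu'\le_{st}\nu$.

(iii) If μ and ν are discrete, take $\mu'=\mu$ and $\nu'=\nu$. If μ is finite and discrete, the plan given by Lemma 8 satisfies (ii). ∎

## 4. Proofs of Theorems 1 and 2

### Sufficiency in Theorem 2

Take μ′ and ν′ as in (S). Setting $q_{\mu'}$ equal to zero beyond $\bar\mu(0)$ preserves (S), so we may assume that μ′ and μ have the same total mass. By Lemma 8, μ′ is the content of a plan $Q$ for ν′.

*Step 1: round the source atoms up.* Give each atom $x$ of ξ the label
$$q_{\mu'}(U_\xi(\theta_x\omega))\ge\xi\{x\}.$$
For each atom $a$ of μ′, the points with label $a$ form an invariant simple point process $\alpha_a$ of intensity $\mu'\{a\}<\infty$. These countably many processes partition the atoms of ξ.

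*Step 2: cut the target atoms into slots.* The function $b=q_{\nu'}(U_\eta)$ satisfies $b\le\eta\{0\}$ for $\mathbb Q_\eta$-a.e. ω. On $\{b>0\}$ it has distribution ν′.

For each atom $c$ of ν′, use (R) to define a list-valued map $\mathbf r$ on $\{b=c\}$ with distribution $\nu'\{c\}Q(c,\cdot)$. Put $\mathbf r=0$ elsewhere. Then $\sum_ir_i(\theta_y\omega)\le\eta\{y\}$ at every atom $y$ of η. The invariant random measure
$$\beta_a=\sum_{y:\ \eta\{y\}>0}\#\{i:r_i(\theta_y\omega)=a\}\,\delta_y$$
is integer-valued. Its intensity is $\mu'\{a\}$, because $Q$ has content μ′.

*Step 3: match atoms to slots.* By Lemma 5, some allocation $\tau_a$ balances $\alpha_a$ and $\beta_a$. Put $\tau=\tau_a$ on the points of $\alpha_a$. The measure $\tau_*\xi^d$ is carried by the atoms of η, and
$$\tau_*\xi^d\{y\}\le\sum_aa\,\beta_a\{y\}\le\eta\{y\}.$$

*Step 4: fill the remainder.* The difference $\eta-\tau_*\xi^d$ is an invariant random measure of intensity $\lambda(\eta)-\lambda(\xi^d)=\lambda(\xi^c)$. By Lemma 6, some allocation takes $\xi^c$ to it. Use that allocation off the atoms of ξ. Then $\tau_*\xi=\eta$. ∎

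### The converse in Theorem 2

Suppose τ balances the Poisson pair. It sends every atom of ξ to an atom of η. Under $\mathbb Q_\eta$, list in decreasing order the masses of the source atoms sent to 0. The conditional law of this list given $\eta\{0\}$ is a plan for ν. Its content is μ by mass transport. Since μ is finite, a.e. list has finitely many nonzero entries.

Let $D_0$ be the set of atoms of μ. Consider the source atoms with mass outside $D_0$. Given their locations and all the other source and target atoms, their masses are independent and have a continuous distribution. Hence, almost surely, no finite set of source atoms containing one of them has total mass equal to the mass of a target atom. Indeed, there are only countably many such equations, and each has probability zero.

The plan therefore satisfies Lemma 9(ii), and (S) follows. ∎

### Proof of Theorem 1

Let τ be any allocation, and put $\zeta=\tau_*\xi$. For $\phi\in\Phi$ and $y\in\mathbb R^d$,
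$$\sum_{x:\ \tau(x)=y}\phi(\xi\{x\})\le\phi(\zeta\{y\})\le\phi(\eta\{y\})+(\zeta-\eta)^+\{y\}.$$
Sum over $y\in C$, integrate, and apply mass transport. Since $\lambda(\zeta)=\lambda(\eta)$, we get
$$\int\phi\,d\mu-\int\phi\,d\nu\le\lambda\big((\zeta-\eta)^+\big)=\tfrac12\lambda(|\zeta-\eta|).$$
This proves (a) and the lower bound in (d). Parts (b) and (c) now follow from Theorem 2 and Lemma 9.

For the upper bound in (d), take $\mu_0$ from Lemma 8, so that $\mu_0\preceq\nu$. Fix $\gamma>1$, and put $\varepsilon_\gamma=\langle\mu\rangle-\langle\mu_0\rangle/\gamma$. Define
$$\xi'=\xi^c+\sum_{x:\ \xi\{x\}>0}q_{\mu_0}\big(\gamma U_\xi(\theta_x\omega)\big)\,\delta_x+\varepsilon_\gamma\,\mathrm{Leb}.$$
Every atom has been shrunk, and the size measure of ξ′ is $\mu_0/\gamma$. Hence
$$\lambda(\xi')=\lambda(\xi),\qquad\lambda(|\xi-\xi'|)=2\varepsilon_\gamma .$$
The pair $(\xi',\eta)$ has $\rho\le1/\gamma$, so by (b) some allocation satisfies $\tau_*\xi'=\eta$. Then
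$$\lambda(|\tau_*\xi-\eta|)\le\lambda(\tau_*|\xi-\xi'|)=2\varepsilon_\gamma .$$
As $\gamma\downarrow1$, we have $\varepsilon_\gamma\to\langle\mu\rangle-\langle\mu_0\rangle\le\Delta$. ∎

## 5. Stopping times on the line

In this section $d=1$, $\Omega=\mathcal M^k$, and $\mathbb P$ is aperiodic or finite.

**Lemma 10.** An invariant random measure that is not a.e. zero has support unbounded above and below, a.e.

*Proof.* Otherwise, by ergodicity, one endpoint $m(\omega)$ of the support is a.e. finite. It satisfies $m(\theta_t\omega)=m(\omega)-t$. Its distribution is therefore translation invariant, so $\mathbb P$ is not finite. The invariant map $\omega\mapsto\theta_{m(\omega)}\omega$ is a.e. constant, so $\mathbb P$ is not aperiodic. ∎

**Lemma 11.** Let α have locally finite support. For an atom $x$ of α and $0<v\le\alpha\{x\}$, put
$$\sigma(x,v)=\inf\{t>x:\ v+\alpha(x,t)\le\beta(x,t]\}.$$
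Then $\sigma(x,v)>x$, and the infimum is attained when it is finite. Almost everywhere, $\sigma(x,v)<\infty$ for every atom $x$ and a.e. $v$, and
$$\sum_x\int_0^{\alpha\{x\}}\delta_{\sigma(x,v)}\,dv=\beta .$$

*Proof.* We may assume that the intensities are positive. By Lemma 10, the atoms of α form a sequence $\dots<x_0<x_1<\cdots$.

Choose $H$ with $H(t)-H(s)=\alpha[s,t)-\beta(s,t]$ for $s<t$. Then $H(t+)=H(t)+\alpha\{t\}$, and
$$\sigma(x,v)=\inf\{t>x:H(t)\le H(x+)-v\}.$$
This exceeds $x$ because $v>0$. It is attained when finite because $H(t)\le H(t+)$.

We say that a level $h$ is

* *upcrossed* at $x_n$ if $H(x_n)\le h<H(x_n+)$;
* *downcrossed* in $I_n=(x_n,x_{n+1}]$ if $H(x_{n+1})\le h<H(x_n+)$. The time of this downcrossing is the first $t\in I_n$ with $H(t)\le h$.

On $I_n$ we have $H(t)=H(x_n+)-\beta(x_n,t]$. Hence integrating the counting measure of downcrossing times over $h$ gives β. Likewise, the upcrossings give α.

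At each level, upcrossings and downcrossings alternate, and σ sends each upcrossing to the next downcrossing. Let α′ be the part of α coming from upcrossings with no later downcrossing. Let β′ be the part of β coming from downcrossings with no earlier upcrossing. These invariant random measures have equal intensities, by mass transport. It remains to show that they vanish.

If they do not, Lemma 10 gives an unmatched upcrossing of a level $h$ at some $x$, and an unmatched downcrossing of a level $h'$ at some $t>x$. The first gives $H(t)>h$. The second gives $H(x)>h'$, since $h'$ is not upcrossed before $t$. Thus
$$h\ge H(x)>h'\ge H(t)>h,$$
a contradiction. ∎

### Proof of Theorem 3

Call an invariant random measure *adapted* if, for every $t$, its restriction to $(-\infty,t]$ is determined by that of ω. We make each step of the construction in Section 4 non-anticipating.

*An adapted point process.* Take a countable family of continuous functions $g$ with compact support in $(-\infty,0)$ that determines measures on that half-line. The processes
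$$Z_t=\int g(s-t)\,\omega_j(ds),\qquad j\le k,$$
are continuous, and $Z_t$ depends only on ω before time $t$.

If they are all a.e. constant in $t$, then a.e. ω is fixed by the flow. In that case $\xi=\eta$ is a multiple of Lebesgue measure, and $\tau(s)=s+1$ works.

Otherwise, by ergodicity, there are one such process and rationals $a<b$ for which the open sets $\{Z<a\}$ and $\{Z>b\}$ are a.e. nonempty. Lemma 10, applied to Lebesgue measure on these sets, shows that both are unbounded in both directions. The times at which $Z$ completes an upcrossing of $[a,b]$ then form a nonzero adapted point process χ. It is locally finite by continuity of $Z$.

*Replacement for Lemma 5.* Let α be simple and β integer-valued, both adapted. Then $\sigma(x,v)$ does not depend on $v\in(0,1]$. By Lemma 11, $x\mapsto\sigma(x,1)$ is a non-anticipating balancing allocation.

*Replacement for Lemma 6.* Let α be diffuse, with α and β adapted. Let $z(s)$ be the first point of χ strictly after $s$. The measure $\hat\alpha=z_*\alpha$ is adapted and has locally finite support. Define σ from $\hat\alpha$ and β, and put
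$$\tau(s)=\sigma\big(z(s),\,\alpha[s,z(s))\big),\qquad\text{where }\sigma(\cdot,0)=\infty .$$
Since α is diffuse, the map $s\mapsto\alpha[s,z)$ sends α restricted to $\{s:z(s)=z\}$ to Lebesgue measure on $(0,\hat\alpha\{z\})$. By Lemma 11, τ balances α and β and is non-anticipating. This proves the theorem for diffuse ξ.

*Adapted labels.* Now let $\mathbb P$ be aperiodic, and write $\omega^-$ for the restriction of ω to $(-\infty,0]$. We claim that the distribution of $\omega^-$ under $\mathbb Q_\xi$ has no point masses.

Suppose it has one at $p$. Then $\{x:(\theta_x\omega)^-=p\}$ is a nonzero invariant point process, since it consists of atoms of ξ of a single mass. By Lemma 10 it is a.e. unbounded above. Two of its points show that $p$ is the restriction of a periodic configuration $\bar p$, with some fixed period ℓ. So a.e. ω is ℓ-periodic on $(-\infty,x]$ for arbitrarily large $x$, and is therefore a translate of $\bar p$. This contradicts aperiodicity.

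The same argument applies to $\mathbb Q_\eta$. We can therefore apply (R) and Lemma 7 to the distributions of $\omega^-$, and choose $U_\xi$, $U_\eta$ and $\mathbf r$ as functions of $\omega^-$. Then all the measures $\alpha_a$ and $\beta_a$ are adapted.

Carry out Step 3 with the replacement for Lemma 5. The resulting map is non-anticipating, so $\eta-\tau_*\xi^d$ is adapted. Carry out Step 4 with the replacement for Lemma 6. ∎

## 6. Proof of Theorem 4

### Infinite formulas

A *formula* is a pair $F=(v,\epsilon)$ of maps $v:\mathbb N^2\to\mathbb N$ and $\epsilon:\mathbb N^2\to\{0,1\}$. Formulas form a Polish space in the product topology. Call $F$ *satisfiable* if some $b\in\{0,1\}^{\mathbb N}$ satisfies
$$\text{for every }s\text{ there is }n\text{ with }b(v(s,n))=\epsilon(s,n).$$
Thus $F$ is a countable conjunction of countable disjunctions of literals.

The set of satisfiable formulas is analytic. To see that it is complete analytic, take a tree $\mathcal T\subset\mathbb N^{<\mathbb N}$. Use variables $b_w$, $w\in\mathbb N^{<\mathbb N}$, and the disjunctions
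$$b_\emptyset,\qquad\neg b_w\vee\bigvee_{n:\ wn\in\mathcal T}b_{wn}\quad(w\in\mathbb N^{<\mathbb N}),$$
filling unused places by repeating the first literal. This formula depends continuously on $\mathcal T$. It is satisfiable exactly when $\mathcal T$ has an infinite branch. The trees with an infinite branch form a complete analytic set [15, Theorem 27.1].

We now construct $P_F$ so that a balancing factor allocation exists exactly when $F$ is satisfiable.

### A stationary system of finite clauses

Give the sites $i\in\mathbb Z^d$ i.i.d. labels $(s_i,n_i)$, with a fixed law charging every point of $\mathbb N^2$. Independently, give each site twelve i.i.d. numbers uniform on $(1,2)$. Let $X$ be the resulting i.i.d. field. Put $v_i=v(s_i,n_i)$ and $\epsilon_i=\epsilon(s_i,n_i)$.

Let $\mathbf e$ be the first unit vector. Among $i+\mathbf e,i+2\mathbf e,\dots$, let $J(i)$ be the first site $j$ with $s_j=s_i$, and let $K(i)$ be the first with $v_j=v_i$. Almost surely, $J$ and $K$ are bijections.

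Consider Boolean variables $y_i,z_i$ and the following constraints, where ⊕ is addition modulo 2:

**(C1)** $z_i=1$ or $y_i\ne y_{J(i)}$;

**(C2)** $z_i\oplus\epsilon_i=z_{K(i)}\oplus\epsilon_{K(i)}$.

An *equivariant solution* is an a.s. solution that is a Borel, shift-equivariant function of $X$.

**Claim.** An equivariant solution exists if and only if $F$ is satisfiable.

Suppose $b$ satisfies $F$. Put $z_i=\mathbf 1\{b(v_i)=\epsilon_i\}$. Then $z_i\oplus\epsilon_i=1\oplus b(v_i)$, so (C2) holds. Every value of the label $n$ occurs along $i,J(i),J^2(i),\dots$ almost surely. Hence there is a least $m\ge0$ with $z_{J^m(i)}=1$. Let $y_i$ be its parity. Then (C1) holds.

For the converse, let $A$ be an event of positive probability determined by $(s_0,n_0)$. The first-return map to $A$ of the shift by $\mathbf e$ is a Bernoulli shift, because the slabs of $X$ between successive returns are i.i.d. So this map and its square are ergodic.

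Take an equivariant solution. By (C2) and ergodicity, $z_0\oplus\epsilon_0$ is a.s. constant on each event $\{v_0=k\}$. Call this constant $1\oplus b(k)$, and define $b$ arbitrarily outside the range of $v$. Then $z_0=\mathbf 1\{b(v_0)=\epsilon_0\}$ a.s.

If $b$ failed the $s$-th disjunction, then $z_0=0$ on $A=\{s_0=s\}$. By (C1), $y_0$ would change value at every return to $A$. The event $\{y_0=1\}$ would then have conditional probability $1/2$ and be invariant under the square of the return map. This is impossible, and the claim follows.

### From clauses to orientations

Write (C1) as the two clauses
$$z_i\vee y_i\vee y_{J(i)},\qquad z_i\vee\neg y_i\vee\neg y_{J(i)}.$$
Write (C2) as two clauses of length two. Together these two contain each of $z_i,\neg z_i,z_{K(i)},\neg z_{K(i)}$ once. In the whole system, the literal $z_i$ occurs four times, and each of $\neg z_i,y_i,\neg y_i$ occurs twice.

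Form a graph whose vertices are the literals and the clauses.

* Join complementary literals by an edge of weight 4.
* Join each clause to each of its literals by an edge of weight 1.
* Give each literal capacity 4, and each clause capacity one less than its length.

Site $i$ owns its four literals, its four clauses, its two edges of weight 4, and the ten edges at its clauses. So each site owns 8 vertices of total capacity 22, and 12 edges of total weight 18.

An orientation is *feasible* if the total weight pointing into each vertex is at most its capacity.

A feasible orientation gives a solution: declare a literal false when its edge of weight 4 points into it. No other edge can point into a false literal. Every clause has an edge pointing away from it, and that edge must end at a true literal.

Conversely, a solution gives a feasible orientation. Point each edge of weight 4 into its false literal. At each clause, point the edge to its first true literal outward and the other edges inward. This is feasible because no literal occurs more than four times.

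Both constructions are equivariant.

### From orientations to atoms

Attach the twelve uniform numbers of each site to its twelve edges. Write $u_e$ for the number on edge $e$, $w_e$ for its weight, and $c_p$ for the capacity of vertex $p$. Create the following atoms.

* For each edge $e$, two source atoms: a light one of mass $u_e$ and a heavy one of mass $u_e+w_e$.
* For each site, four source atoms of mass 1, called *tokens*.
* For each vertex $p$, a target atom of mass $c_p+\sum_{e\ni p}u_e$.

Fix an injection $g:\mathbb N^2\to(0,1/100)$, and let $W$ be uniform on $C$ and independent of $X$. Place the 36 atoms of site $i$, in a fixed order, at the points
$$W+i+j\,g(s_i,n_i)\,\mathbf e,\qquad j=0,\dots,35 .$$
Let $P_F$ be the law of the resulting pair $(\xi,\eta)$.

The pair is a Borel function of $(F,X,W)$, so $F\mapsto P_F$ is Borel. The clusters of atoms are well separated, so $(\xi,\eta)$ determines $W$ and $X$. The law $P_F$ is stationary and ergodic, being the suspension of an i.i.d. field.

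The degrees and capacities of the eight vertices at a site do not depend on $F$ or on the labels. Hence μ and ν do not depend on $F$. They are finite and compactly supported. The intensities are
$$\lambda(\xi)=24\cdot\tfrac32+18+4=58,\qquad\lambda(\eta)=22+24\cdot\tfrac32=58 .$$
Since μ is not discrete, $P_F$ is not carried by one orbit, so it is aperiodic. This proves property 1.

Suppose a factor allocation balances the pair. Each target atom receives finitely many source atoms, whose masses sum exactly to its own. Almost surely, 1 and the numbers $u_e$ are linearly independent over $\mathbb Q$. So vertex $p$ receives exactly one atom from each incident edge, none from any other edge, and some tokens.

Orient each edge toward the endpoint that receives its heavy atom. The weight pointing into $p$, plus the number of tokens at $p$, equals $c_p$. So the orientation is feasible. The configuration seen from an atom does not depend on $W$, so this orientation is an equivariant function of $X$. By the claim, $F$ is satisfiable.

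Conversely, if $F$ is satisfiable, take an equivariant feasible orientation. Send the heavy atom of each edge to its head and the light atom to its tail. The unfilled target mass is a nonnegative integer-valued invariant random measure of intensity $22-18=4$. Lemma 5 sends the tokens onto it. Since $(\xi,\eta)$ determines $(X,W)$, the result is a balancing factor allocation. This proves property 2. ∎

## 7. Applications and degenerate cases

### Unbiased embeddings

The Palm measure of ξ is $\mathbb P_\xi(A)=\mathbb E\int_C\mathbf 1_A(\theta_x\omega)\,\xi(dx)$. By [16, Theorem 4.1], the allocation $x+T(\theta_x\omega)$ balances ξ and η if and only if $\theta_T$ maps $\mathbb P_\xi$ to $\mathbb P_\eta$.

**Corollary 12.** Consider a two-sided irreducible recurrent Markov chain $X$ on a countable state space, other than a deterministic cycle, with invariant measure $m$. Let $a$ and $b$ be distributions on the state space. There is a non-randomized time $T$ shifting the chain with $X_0\sim a$ into the chain with $X_0\sim b$ if and only if
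$$\sum_jm_j\,\phi(a_j/m_j)\le\sum_jm_j\,\phi(b_j/m_j)\qquad\text{for all superadditive }\phi\ge0 .$$
In that case $T$ can be chosen to be a stopping time.

*Proof.* Label the states by positive integers, and run the chain under its σ-finite stationary law. This law is ergodic by recurrence. It has no point masses, because the excursions from a state are i.i.d. and nondegenerate.

Let $W$ be independent and uniform on $[0,1)$. Define three random measures whose masses at $n+W$ are, respectively, $a_{X_n}/m_{X_n}$, $b_{X_n}/m_{X_n}$ and $X_n$. The first two have intensity 1 and discrete size measures. Their Palm measures are the chains started from $a$ and from $b$. Apply Theorem 1(c), Lemma 8 and Theorem 3. ∎

Mörters and Redl [8] treated the case $a=\delta_i$. There the test function $\phi(x)=\lfloor m_ix\rfloor$ gives their condition that every $m_ib_j/m_j$ be an integer.

For Brownian motion, let $n$ be Itô's excursion measure and let $f$ be a probability density with respect to $n$. Let $\mathbb W_f$ be the law of the path made of three independent pieces: a time-reversed Brownian motion up to time 0, an excursion with law $f\,dn$, and a Brownian motion.

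**Corollary 13.** Let $f$ and $g$ be such densities, each taking countably many values. A non-randomized time shift takes $\mathbb W_f$ to $\mathbb W_g$ if and only if
$$\int\phi(f)\,dn\le\int\phi(g)\,dn\qquad\text{for all }\phi\in\Phi .$$

*Proof.* Use the σ-finite stationary Brownian measure, which is ergodic [2, Theorem 3.5]. Let ξ and η put masses $f(e)$ and $g(e)$ at the starting time of each excursion $e$. By [1, Proposition 6.1], their Palm measures are $\mathbb W_f$ and $\mathbb W_g$. These have no point masses, so the stationary measure is not carried by one orbit. The size measures are the images of $n$ under $f$ and $g$, restricted to $(0,\infty)$. Apply Theorem 1(c). ∎

### When (A) fails

Consider factor allocations under a probability measure. By [5, Theorem 1.1], a factor point process exists unless the pair has an invariant direction. So (A) can fail in only two ways.

*Invariant directions.* Here $(\xi,\eta)=(\xi'\otimes\mathrm{Leb}_V,\ \eta'\otimes\mathrm{Leb}_V)$ for a subspace $V$, and the pair $(\xi',\eta')$ on $V^\perp$ has no invariant direction. A factor allocation commutes with translations in $V$, so it projects to one on $V^\perp$. Conversely, an allocation on $V^\perp$ lifts. The problem is therefore the same as for $(\xi',\eta')$, as noted in [5].

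*Periodic pairs.* Here the pair is a random translate of a fixed pair with period lattice Λ, and factor allocations correspond to Λ-equivariant maps. By Lemma 6, a balancing one exists exactly when the source atoms modulo Λ can be assigned to the target atoms modulo Λ without overloading any of them.

This deterministic packing problem is not decided by ρ. On the line, let each unit period contain

* source atoms of masses $15,10,10,6,6,6,6$, together with Lebesgue measure;
* two target atoms of mass 30.

Superadditivity gives
$$\phi(15)+2\phi(10)+4\phi(6)\le\big(\tfrac12+\tfrac23+\tfrac45\big)\phi(30),$$
so $\rho\le59/60$. The source atoms have total mass 59, and no subset of them has mass 30, so they cannot be packed. Aperiodicity therefore cannot be dropped from Theorem 1.
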